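# A logarithmic conductance dip at the Fermi energy of bond-disordered carbon nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The conductance of long carbon nanotubes near the Fermi energy is studied in the tight binding model with Gaussian bond disorder of arbitrary strength $t_s$. For every armchair tube we prove that the conductance at the Fermi energy decays exponentially with length, and that it decays faster there than at all nearby energies. With $J=\ln(t/|E|)$, the localization length obeys $1/\xi(E)=1/\xi(0)-v/J+O(J^{-5/4})$. The amplitude $v$ is identified exactly and bounded below explicitly. We also obtain the corresponding law for every channel, its modification by a twist, and the limiting distribution of the logarithm of the conductance throughout the crossover. In zigzag tubes the dip occurs near isolated values of the axial strain.

## 1. Introduction

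Thermal vibrations modulate the hopping integrals of a carbon nanotube. Harigaya [1] represented them by independent Gaussian variables and diagonalized tubes of about 4000 atoms. At $t_s=0.15t$ he found the Thouless conductance at the Fermi energy reduced by a factor of two to three, much less than in the inner bands. He attributed this to extended states around the Fermi energy. White and Todorov [2] obtained a long mean free path there in the Born approximation.

Bond disorder preserves the sublattice symmetry. The scaling theory of such wires [3,4] describes weak disorder either at $E=0$ or far from it. Mudry, Brouwer and Furusaki [4] computed the crossover in the diffusive regime and left the localized regime open. Miller and Wang [5] noted that the Lyapunov exponents of strips of even width are degenerate in pairs at the band center. Markoš and Schweitzer [6] found numerically a logarithmic energy dependence of the two smallest exponents in random flux strips. Shapiro [7] proved localization for chiral strips with fully random hopping matrices.

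Inverse logarithmic laws are known for a single random hopping chain, whose Lyapunov exponent vanishes at $E=0$ [8], and for the random field Ising chain [9]. They have been proved for products of $2\times2$ matrices [10–12]. These are the closest earlier results.

In this paper we solve the localized crossover near the Fermi energy for the lattice model of [1], for armchair tubes of any diameter and at any disorder strength. All evanescent channels are kept. The Fermi energy turns out to be a strict local **minimum** of the localization length, which is opposite to the behavior of a single chain and to the interpretation in [1].

The cause is a mirror symmetry of the disorder distribution, which makes the two sublattices transmit equally well on average. At $E\ne0$ an electron can change sublattice at the cost of a factor $E$, and so it can use whichever sublattice is locally more transparent. We prove that this optimization controls the full transfer matrix. The resulting problem is the zero temperature random field Ising chain, whose ground state is well understood [9,13].

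Section 2 defines the model and proves two lemmas. Sections 3 and 4 treat armchair and zigzag tubes. Section 5 concerns the dependence on $t_s$, and Section 6 is a summary.

## 2. Model

### Hamiltonian and conductance

We draw a tube as $W$ chains running along its axis. Sites are labeled $(x,y)$, where $x$ is the ring and $y\in\mathbb Z_W$ is the chain. A chain bond $\tau_{x,y}$ joins $(x,y)$ to $(x+1,y)$. The cross bonds $s$ are as follows, with $n\ge3$.

- **Armchair $(n,n)$:** $W=2n$, and $s$ joins $(x,y)$ to $(x,y+1)$ when $x+y$ is even.
- **Zigzag $(n,0)$:** $W=n$, and $s$ joins $(x,y)$ to $(x+1,y+1)$ when $x$ is odd.

Omitting spin, the Hamiltonian is
$$H=-\sum_{\langle i,j\rangle}t_{ij}\,(c_i^\dagger c_j+{\rm h.c.}).$$
All bonds $t_{ij}$ are independent Gaussians with mean $t$ and standard deviation $t_s>0$. We put $t=1$ in the proofs and write $\langle\cdot\rangle$ for the disorder average.

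Let $K_x$ be the matrix of bonds from ring $x$ to ring $x+1$, and $S_x$ the symmetric matrix of bonds inside ring $x$. The vector $(\psi_{x+1},K_x^{T}\psi_x)$ is propagated by the symplectic matrix
$$T_x(E)=\begin{pmatrix}K_x^{-1}&0\\0&K_x^{T}\end{pmatrix}\begin{pmatrix}-E-S_x&-1\\1&0\end{pmatrix}.\tag1$$

A *cell* consists of the rings $2i-1$ and $2i$. It is the unit cell of an armchair tube and half that of a zigzag tube. Lengths are counted in cells. We write $T_I$ for the product over an interval $I$ of $|I|$ cells, and $T_L$ when $I=[1,L]$.

Two features of (1) will be used.

- $K_x$ is diagonal for even $x$.
- After multiplication by $\prod_x\det K_x$, every matrix element of the exterior power $\wedge^pT_I$ is a polynomial of degree at most two in each bond. Indeed, $\det K$ times a minor of ${\rm diag}(K^{-1},K^T)$ is a product of two minors of $K$, and each bond of $S_x$ enters with rank two.

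We attach ideal leads consisting of $W$ uniform chains tuned to their band center. Let $\sigma_1\ge\dots\ge\sigma_W\ge1$ be the $W$ largest singular values of $T_L(E)$. The Landauer conductance in units of $2e^2/h$ is $g=\sum_j4(\sigma_j+\sigma_j^{-1})^{-2}$ [14]. Hence $\sigma_W^{-2}\le g\le4W\sigma_W^{-2}$, that is,
$$\ln g(E)=2\ln\|\wedge^{W-1}T_L\|-2\ln\|\wedge^{W}T_L\|+O(1).\tag2$$

The Lyapunov exponents are the almost sure limits $\gamma_j(E)=\lim L^{-1}\ln\sigma_j$. Their partial sums are
$$\Gamma_p(E)=\gamma_1+\dots+\gamma_p=\lim L^{-1}\langle\ln\|\wedge^pT_L\|\rangle .$$
With $\xi=1/\gamma_W$, we have $L^{-1}\ln g\to-2/\xi(E)$ almost surely.

### The Fermi energy

At $E=0$ the sublattices decouple, and $T_I(0)=A_I\oplus B_I$. Each block acts on $W$ coordinates, one from each chain. By symplecticity, $B_I$ is the inverse transpose of $A_I$ up to signs of the basis vectors.

For a zigzag cell, $A=-K_2^{-1}K_1^T$. For an armchair ring, $A$ is the direct sum, over the pairs $(y,y+1)$ with $x+y$ even, of
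$$\begin{pmatrix}\tau_{x,y}&0\\-s/\tau_{x,y+1}&-1/\tau_{x,y+1}\end{pmatrix}.\tag3$$
Let $Y_1(I)\ge\dots\ge Y_W(I)$ be the logarithms of the singular values of $A_I$, and let $\lambda_i=\lim Y_i/|I|$.

We also allow a uniform *deformation* $\mu$.

- In an armchair tube it is a twist. It multiplies $\tau_{x,y}$ by $e^{\mu/2}$ for even $x+y$ and by $e^{-\mu/2}$ for odd $x+y$.
- In a zigzag tube it is an axial strain. It multiplies $K_x$ by $e^{\mu/3}$ for odd $x$ and by $e^{-2\mu/3}$ for even $x$.

In both cases $A_I$ becomes $e^{\mu|I|}A_I$. The model of [1] is $\mu=0$.

### Two lemmas

Constants $c,C$ may depend on the tube and on the bond distribution, but not on $E$ or on lengths. We write $X=O_*(a)$ if $\langle|X|^q\rangle^{1/q}\le C_qa$ for every $q\ge1$. The first lemma is an elementary small-ball estimate of the kind studied in [15].

**Lemma 1.** *Let $P\ne0$ be a polynomial in $N$ bonds, of degree at most two in each. Let $[P]$ be the largest modulus of its coefficients. Then $\ln|P|=\ln[P]+O_*(N)$.*

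*Proof.* For one variable, write $P=\alpha\prod_j(\tau-z_j)$ with at most two roots. Then $[P]\le|\alpha|\prod_j(1+|z_j|)$. The Gaussian average of $(|\tau-z|/(1+|z|))^{-1/2}$ is bounded uniformly in $z\in\mathbb C$. The Cauchy–Schwarz inequality gives $\langle|P|^{-1/4}\rangle\le C[P]^{-1/4}$.

For $N$ variables, average over the last one, keep the power of it that carries the largest coefficient, and repeat. This gives $\langle|P|^{-1/4}\rangle\le C^N[P]^{-1/4}$. Also $\langle|P|\rangle\le C^N[P]$. Markov's inequality finishes the proof. ∎

In particular $\ln|\det K_x|=O_*(1)$, and $\ln\|T^{\pm1}\|=O_*(1)$ for one cell, uniformly in $|E|\le1$.

**Lemma 2.**

*(a) $\lambda_1>\dots>\lambda_W$.*

*(b) For adjacent intervals, $Y_i(I\cup I')=Y_i(I)+Y_i(I')+O_*(1)$.*

*(c) If $|I|$ exceeds a constant, every $p\times p$ minor of $A_I$ satisfies $\ln|{\rm minor}|=\ln\|\wedge^pA_I\|+O_*(1)$. The same holds for $B_I$.*

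*(d) $\langle Y_i(I)\rangle=\lambda_i|I|+O(1)$ and $Y_i(I)=\lambda_i|I|+O_*(|I|^{1/2})$. For every linear combination of the $Y_i(I)$, the variance divided by $|I|$ converges, with error $O(|I|^{-1/2})$.*

*Proof.* (a) The possible values of $A$ for one cell include all invertible diagonal matrices. They also include the identity plus an arbitrary entry at position $(y+1,y)$, for every $y\in\mathbb Z_W$. Commutators of these shears give all elementary shears, so the support of the law generates $GL(W,\mathbb R)$ as a semigroup.

The theorem of Goldsheid and Margulis [16] states that i.i.d. matrices with integrable $\ln\|A^{\pm1}\|$ have distinct Lyapunov exponents if the Zariski closure of this semigroup contains $SL(W,\mathbb R)$. This proves (a).

(b) The matrices $\wedge^pG$, $G\in GL(W,\mathbb R)$, span all matrices on $\wedge^p\mathbb R^W$; diagonal and permutation matrices already do so. Choose a finite spanning family. Choose $m$ so that each member is a possible value of the product $Q$ over $m$ cells, for every $p$.

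For nonzero matrices $X,X'$, some matrix unit $U$ has $\|XUX'\|\ge c\|X\|\|X'\|$. Therefore the largest coefficient of $X(\wedge^pQ)X'$, cleared of denominators, lies between $c\|X\|\|X'\|$ and $C\|X\|\|X'\|$. If $X,X'$ are independent of $Q$, Lemma 1 gives
$$\ln\|X(\wedge^pQ)X'\|=\ln\|X\|+\ln\|X'\|+O_*(1).\tag4$$

Adding or removing at most $2m$ cells at the ends of an interval changes $\ln\|\wedge^pA_I\|$ by $O_*(1)$. This proves (b) when $|I|<m$. Otherwise, apply (4) to the last $m$ cells of $I$.

(c) Apply (4) at both ends of $I$, with a coordinate vector as the outer factor. The minors of $B_I$ are complementary minors of $A_I$ divided by $\det A_I$, up to sign.

(d) By (b), $\langle Y_i\rangle+C$ is subadditive in the length and $\langle Y_i\rangle-C$ is superadditive. This gives the mean.

Now let $I$ be the union of $k$ consecutive intervals $I_r$, and halve this family repeatedly. At depth $d$ there are at most $2^d$ errors of type (b). They are independent, so their centered sum is $O_*(2^{d/2})$ by the Marcinkiewicz–Zygmund inequality. Thus
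$$Y_i(I)-\langle Y_i(I)\rangle=\sum_r\big(Y_i(I_r)-\langle Y_i(I_r)\rangle\big)+O_*(\sqrt k).$$
Taking the $I_r$ to be single cells gives the moment bound.

Finally, let $\rho(L)\sqrt L$ be the standard deviation of a linear combination at length $L$. Equal intervals give $|\rho(kL)-\rho(L)|\le CL^{-1/2}$. Comparing $L$ and $L'$ through $LL'$ proves convergence at the stated rate. ∎

## 3. Armchair nanotubes

The reflection $y\to1-y$ preserves the bond distribution and exchanges the sublattices. Hence $A_I$ and $B_I$ have the same Lyapunov exponents, and $\lambda_j=-\lambda_{2n+1-j}$. By Lemma 2(a),
$$\gamma_{2j-1}(0)=\gamma_{2j}(0)=\lambda_j>0,\qquad j=1,\dots,n.$$
In particular $\xi(0)=1/\lambda_n$ is finite. Define, for the undeformed tube,
$$v_j=\lim_{L\to\infty}\frac{{\rm Var}(Y_j+Y_{2n+1-j})}{4L}.$$
Section 5 proves, independently of this section, that $v_j\ge t_s^2/[n(t^2+2t_s^2)]$. Throughout, $J=\ln(t/|E|)$.

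**Theorem 1.** *For every $(n,n)$ tube and every $t_s>0$, as $E\to0$,*
$$\gamma_{2j-1}(E)=\lambda_j+\frac{v_j}{J}+O(J^{-5/4}),\qquad \gamma_{2j}(E)=\lambda_j-\frac{v_j}{J}+O(J^{-5/4}).$$
*In particular,*
$$\boxed{\ \frac1{\xi(E)}=\frac1{\xi(0)}-\frac{v_n}{\ln(t/|E|)}+O(J^{-5/4}).\ }$$
*With a twist $\mu$, the formulas for $\gamma_{2j-1}$ and $\gamma_{2j}$ hold with $v_j/J$ replaced by $\mu\coth(\mu J/v_j)$, uniformly for bounded $\mu J$.*

For each sufficiently small $E\neq0$, the ratio $g(E)/g(0)$ of the undeformed tube therefore grows exponentially with $L$, almost surely. Also, none of the exponents is Hölder continuous at $E=0$, although all are positive there.

The dip forms at lengths of order $J^2$. Let $(X^+,X^-)$ be the centered planar Brownian motion whose covariance matrix per unit time is the limit of that of $(Y_{n+1},-Y_n)/\sqrt L$. The difference $X^+-X^-$ has variance $4v_n$ per unit time.

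**Theorem 2.** *Let $\mu=0$, $E\to0$ and $L/J^2\to\theta\in(0,\infty)$. For the same sample, jointly in distribution,*
$$\frac{\ln g(E)+2\lambda_nL}{2J}\to\sup_\epsilon\Big[\int_0^\theta dX^{\epsilon(x)}(x)-N(\epsilon)\Big],$$
$$\frac{\ln g(0)+2\lambda_nL}{2J}\to\max\big(X^+(\theta),X^-(\theta)\big).$$
*Here $\epsilon$ ranges over step functions from $[0,\theta]$ to $\{+,-\}$, and $N(\epsilon)$ counts their sign changes.*

The second limit is not Gaussian. It extends the weak disorder result of [4] at $E=0$ to all $t_s$. The first limit is never smaller than the second. It is strictly larger whenever $X^+-X^-$ has both a rise and a fall exceeding 2, an event whose probability tends to one as $\theta\to\infty$.

### Reduction to an Ising chain

This subsection and the next apply to both geometries. Fix $1\le p\le W$ and a bond distribution, which may include a fixed deformation. Define $Y_i$ and $\lambda_i$ with respect to it. Allow a further deformation $\mu$ with $\mu J$ bounded.

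At $E=0$, $\wedge^pT_I$ is the direct sum of the *sectors* $\wedge^aA_I\otimes\wedge^bB_I$ with $a+b=p$. At $\mu=0$ the growth rate of a sector is
$$(\lambda_1+\dots+\lambda_a)-(\lambda_W+\dots+\lambda_{W+1-b}).$$
By Lemma 2(a) this is strictly concave in $a$, so there are one or two *leading* sectors. There are two exactly when the $p$th and $(p+1)$th largest of the numbers $\pm\lambda_i$ coincide. In that case we write them as $(a,b-1)$ and $(a-1,b)$, label them $+$ and $-$, and have $\lambda_a=-\lambda_{W+1-b}$.

The deformation adds $\mu(a-b)$ to the rate of a sector $(a,b)$. Let $\Gamma$ be the mean of the deformed rates of the leading sectors. Write the norms of the leading blocks as $\exp(\Gamma|I|+\eta^\pm(I))$, with $\eta^+=\eta^-$ if there is only one.

By Lemma 2(d), $\langle\eta^++\eta^-\rangle=O(1)$. For two leading sectors, set
$$h=\frac{\eta^+-\eta^-}2=\frac{Y_a+Y_{W+1-b}}2+\mu|I|,\qquad v=\lim\frac{{\rm Var}\,h}{|I|}.\tag5$$

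Put $\ell=\lceil J^{4/3}\rceil$ and $\delta=J^{3/4}$. Then $\sqrt\ell\ll\delta\ll J\ll\ell$. Divide the $L$ cells into $M$ segments $I_1,\dots,I_M$ with lengths between $\ell$ and $2\ell$. Define
$$F(\Delta)=\max_{\epsilon\in\{+,-\}^M}\Big[\sum_i\eta^{\epsilon_i}(I_i)-\Delta\,N(\epsilon)\Big].$$
This is minus the ground state energy of an Ising chain with independent random fields and domain wall cost $\Delta$.

**Proposition.** *For small $E\ne0$ there is a random $Z\ge0$ with $\langle Z\rangle\le CM$ such that*
$$F(J)-Z\le\ln\|\wedge^pT_L(E)\|-\Gamma L\le F(J-C\delta)+Z.$$

*Proof. Step 1: good segments.* Let $I^\circ$ be the segment $I$ without its first cell. Call $I$ *good* if the following hold.

1. $|Y_i(I')-\lambda_i|I'||\le\delta$ for all $i$ and all subintervals $I'$.
2. Each cell has $\|\wedge^pT(E)-\wedge^pT(0)\|\le|E|e^\delta$.
3. All errors in Lemma 2(c) for $I^\circ$ are at most $\delta$.

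There are $O(\ell^2)$ conditions. Lemmas 1 and 2, with Markov's inequality for a high moment, show that a segment is bad with probability $O(J^{-10})$. Consequently, a variable that is $O_*(\ell)$ and vanishes on good segments has bounded mean.

On a good segment, $|\eta^\pm|\le C\delta$. Moreover $\|\wedge^pT_{I'}(0)\|\le e^{\Gamma|I'|+C\delta}$ for every subinterval. Expand the product of cell matrices around $E=0$. The terms with $k$ perturbed cells have total norm at most $(2\ell|E|e^{C\delta})^ke^{\Gamma|I'|+C\delta}$. Summing over $k\ge1$ gives
$$\|\wedge^pT_{I'}(E)-\wedge^pT_{I'}(0)\|\le e^{\Gamma|I'|-J+C\delta},\qquad I'=I,\ I^\circ.\tag6$$

*Step 2: upper bound.* Write $\wedge^pT_I(E)=U^++U^-+R$, where $U^\pm$ are the leading blocks at $E=0$. If there is only one leading sector, put $U^-=0$.

On a good segment the other blocks have norm at most $e^{(\Gamma-c)|I|+C\delta}\le e^{\Gamma|I|-J}$, because $\ell\gg J$. Together with (6), this gives on every segment
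$$\|R\|\le\exp\big(\Gamma|I|+\min(\eta^+,\eta^-)-J+C\delta+\beta\big).$$
Here $\beta\ge0$ vanishes on good segments and is $O_*(\ell)$, so $\langle\beta\rangle\le C$.

Expand the product over segments into $3^M$ words in $U^+,U^-,R$. A word vanishes if a $U^+$ is adjacent to a $U^-$. In any other word, give each $R$ the sign of the nearest preceding $U$. Initial $R$'s receive the sign of the first $U$, or $+$ if there is none.

Every sign change then immediately follows an $R$, so $N(\epsilon)$ is at most the number of $R$'s. Each word therefore has norm at most $\exp(\Gamma L+F(J-C\delta)+\sum_i\beta_i)$. Adding $M\ln3$ to the exponent proves the upper bound.

*Step 3: excluding cancellations.* Choose $p$ different chains. Take the wedge product of one basis vector from each, selecting the $A$ or $B$ vector so that the product lies in a leading sector. Call it $\omega^+$. If there are two leading sectors, change the selection on one chain to obtain $\omega^-$ in the other sector.

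Partition the tube into the $2M$ intervals given by the first cells and the $I_i^\circ$. Let $T^{(r)}$ be their transfer matrices. By (1),
$$T^{(r)}={\rm diag}(D_r^{-1},D_r)\,\tilde T^{(r)},$$
where $D_r$ is the diagonal matrix of chain bonds leaving the last ring, and $\tilde T^{(r)}$ does not involve $D_r$.

The diagonal factor multiplies each wedge basis vector by a monomial, with exponents $-1$, $0$ or $1$. The monomial of $\omega^\pm$ has $p$ nonzero exponents, and no other basis vector of $\wedge^p$ has the same monomial.

Fix $\omega_0,\omega_{2M}\in\{\omega^+,\omega^-\}$. Regard $(\omega_{2M},\wedge^pT_L\,\omega_0)\prod_r\det D_r$ as a polynomial in the $2MW$ entries of the $D_r$. For every choice of intermediate vectors $\omega_r\in\{\omega^+,\omega^-\}$, the product $\prod_r(\omega_r,\wedge^p\tilde T^{(r)}\omega_{r-1})$ is one of its coefficients.

Apply Lemma 1 conditionally on the remaining bonds, for each of the four choices of end vectors. Restoring the monomials costs at most a multiple of $\sum|\ln|\tau||$ over the same $2MW$ bonds. We obtain, simultaneously for all sequences $(\omega_r)$,
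$$\ln\|\wedge^pT_L\|\ge\sum_r\ln\big|(\omega_r,\wedge^pT^{(r)}\omega_{r-1})\big|-O_*(M).\tag7$$

*Step 4: the factors in (7).* If all cross bonds are set to zero, the chains decouple. The cell matrix of one chain is then
$$\begin{pmatrix}(E^2-\tau_1^2)/\tau_1\tau_2&E/\tau_1\tau_2\\-E\tau_2/\tau_1&-\tau_2/\tau_1\end{pmatrix}.$$
A matrix element between $\omega^\epsilon$ and $\omega^{\epsilon'}$ becomes a product of $p$ single-chain entries.

For one cell, this element therefore contains a monomial with coefficient $\pm1$ if $\epsilon=\epsilon'$, and one with coefficient $\pm E$ otherwise. By Lemma 1, its logarithm is at least $-J\,\mathbf 1_{\epsilon\ne\epsilon'}-O_*(1)$.

For $I^\circ$ we use only diagonal elements. These likewise contain a monomial with coefficient $\pm1$, namely the term with $s=0$ and $E=0$. Terms with positive powers of $E$ have a different total degree in the bonds and cannot cancel it. Hence the logarithm of a diagonal element is always at least $-O_*(\ell)$.

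At $E=0$ the diagonal element is a minor of $A_{I^\circ}$ times a minor of $B_{I^\circ}$. Its logarithm is $\Gamma|I|+\eta^\epsilon(I)+O_*(1)$ by Lemma 2(b,c). On a good segment its modulus is at least $e^{\Gamma|I|-C\delta}$, so by (6) it changes by less than one half at energy $E$. Combining the good and bad cases,
$$\ln|(\omega^\epsilon,\wedge^pT_{I^\circ}(E)\,\omega^\epsilon)|\ge\Gamma|I|+\eta^\epsilon(I)-\beta',\qquad\langle|\beta'|\rangle\le C.$$

Given $\epsilon\in\{+,-\}^M$, insert $\omega^{\epsilon_i}$ at both ends of $I_i^\circ$ in (7), and take $\omega_0=\omega^{\epsilon_1}$. Maximizing over $\epsilon$ proves the lower bound. ∎

### The ground state energy

The next lemma recovers the known ground state energy of the Ising chain [9,13], with the error bound needed here.

**Lemma 3.** *Suppose that there are two leading sectors, that all segments have length $\ell$, and that $\Delta=J+O(\delta)$. Then, as $M\to\infty$, all limit points of $\langle F(\Delta)\rangle/M\ell$ equal*
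$$\mu\coth(\mu J/v)+O(J^{-5/4}).$$
*At $\mu=0$ the first term means $v/J$.*

*Proof.* Let $u$ and $w$ be the optimal values for sequences ending in $+$ and $-$. Adding a segment consists of two operations:

1. Replace $(u,w)$ by $(\max(u,w-\Delta),\max(w,u-\Delta))$.
2. Add the independent pair $(\eta^+,\eta^-)$.

The first operation leaves $|u-w|\le\Delta$. The second changes $z=u-w$ by $2h$.

For $r=J+O(\delta)$, define a convex $C^1$ function $\phi$ by $\phi(0)=0$ and
$$\phi'(z)=\frac{\cosh(\mu r/v)-e^{-\mu z/v}}{2\sinh(\mu r/v)}\quad(|z|\le r),$$
with $\phi'=\pm\frac12$ for $\pm z\ge r$. At $\mu=0$ the inner formula is $z/2r$. For $|z|<r$,
$$2\mu\phi'+2v\phi''=\mu\coth(\mu r/v).\tag8$$
The inner formula has $\phi''=O(J^{-1})$ and $\phi'''=O(J^{-2})$ for $|z|\le r+2\delta$.

The function $\Psi=(u+w)/2+\phi(u-w)$ is nondecreasing in $u$ and $w$. It differs from $\max(u,w)$ by $O(J)$, and by a constant on each of the regions $z\ge r$ and $z\le-r$.

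Lemma 2(d) and (5) give
$$\langle h\rangle=\mu\ell+O(1),\qquad\langle h^2\rangle=v\ell+O(J^{2/3}),\qquad\langle|h|^3\rangle=O(J^2).$$
The event $|h|>\delta$ contributes $O(1)$ to each of these moments. It also contributes $O(1)$ to the mean change of $\phi$, since $|\phi'|\le\frac12$.

For a lower bound, take $r=\Delta+2\delta$. The first operation cannot decrease $\Psi$. In the second, $z+2h$ stays in $[-r,r]$ when $|h|\le\delta$. Taylor's formula and (8) give a mean increment $\ell\mu\coth(\mu r/v)+O(1)$.

For an upper bound, take $r=\Delta$. The first operation now leaves $\Psi$ unchanged. Outside $[-r,r]$, $\phi$ lies below the convex continuation of its inner formula. The same Taylor expansion therefore bounds the mean increment from above by $\ell\mu\coth(\mu r/v)+O(1)$.

Sum over segments and divide by $M\ell$. The derivative of $\mu\coth(\mu r/v)$ with respect to $r$ has modulus at most $v/r^2$. The total error is thus $O(\delta/J^2+1/\ell)=O(J^{-5/4})$. ∎

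Averaging the Proposition and letting $M\to\infty$, we obtain
$$\Gamma_p(E)=\begin{cases}\Gamma+O(J^{-4/3}),&\text{one leading sector},\\[2pt]\Gamma+\mu\coth(\mu J/v)+O(J^{-5/4}),&\text{two leading sectors}.\end{cases}\tag9$$
In the first case we used $F=\sum_i\eta(I_i)$, whose mean is $O(M)$.

### Proof of Theorem 1

For $p=2j$ the only leading sector is $(j,j)$, and $\Gamma=2(\lambda_1+\dots+\lambda_j)$.

For $p=2j-1$ the leading sectors are $(j,j-1)$ and $(j-1,j)$. Here $\Gamma=2(\lambda_1+\dots+\lambda_{j-1})+\lambda_j$ and $v=v_j$.

Neither value of $\Gamma$ depends on $\mu$. The theorem follows from (9) and $\gamma_p=\Gamma_p-\Gamma_{p-1}$. ∎

### Proof of Theorem 2

Apply the Proposition with $p=2n-1$ and $p=2n$ to the same segments, and subtract using (2). Then $\frac12\ln g(E)+\lambda_nL$ lies between $F(J)$ and $F(J-C\delta)$, where $F$ is now built from the fields
$$\zeta^+=Y_{n+1}(I)+\lambda_n|I|,\qquad\zeta^-=-Y_n(I)+\lambda_n|I|.$$
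The errors have mean $O(M)=O(J^{2/3})=o(J)$.

These fields are independent for different segments. By Lemma 2(d), their means sum to $o(J)$ and their covariances per cell converge. Their fourth moments sum to $O(L\ell)=o(J^4)$. The invariance principle for independent triangular arrays under Lyapunov's condition [17] applies. It shows that the partial sums divided by $J$, with length measured in units of $J^2$, converge to $(X^+,X^-)$.

It remains to check that the supremum is continuous in the path and in the wall cost $\Delta>0$. If the path difference changes by at most $2\Delta$ between two consecutive sign changes, both can be removed without loss. The number of sign changes needed is therefore bounded uniformly near any continuous path. For a bounded number of sign changes, continuity is immediate. This proves the first limit.

At $E=0$, $\ln g=-2\min_i|Y_i|+O(1)$. With probability tending to one, $Y_n>0>Y_{n+1}$. On that event Lemma 2(b) gives
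$$\tfrac12\ln g(0)+\lambda_nL=\max\Big(\sum\zeta^+,\sum\zeta^-\Big)+O_*(M).$$
Both quantities are expressed through the same partial sums, so they converge jointly. ∎

## 4. Zigzag nanotubes

The numerical work [1] found no qualitative difference between the two geometries. However, no symmetry of a zigzag tube forces a degeneracy of its exponents, and the dip requires one.

Let $\lambda_1>\dots>\lambda_n$ belong to the undeformed $(n,0)$ tube. Fix $1\le k<n$ and put
$$\mu_k=-\frac{\lambda_k+\lambda_{k+1}}2,\qquad\bar\lambda=\frac{\lambda_k-\lambda_{k+1}}2.$$
Consider a strain $\mu_k+\nu$ with $|\nu|<\bar\lambda$. The exponents of $A$ adjacent to zero are then $\nu\pm\bar\lambda$, so $1/\xi(0)=\bar\lambda-|\nu|$.

**Theorem 3.** *Let $t_s>0$ and $E\to0$.*

*(a) For fixed $\nu\ne0$, $\ 1/\xi(E)=1/\xi(0)+O(J^{-4/3})$.*

*(b) Uniformly for bounded $\nu J$,*
$$\frac1{\xi(E)}=\bar\lambda-\nu\coth\frac{\nu J}{v}+O(J^{-5/4}),\qquad v=\lim\frac{{\rm Var}(Y_k+Y_{k+1})}{4L}>0.$$

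*Proof.* In (a), include the whole strain in the bond distribution. The smallest modulus of an exponent of $A$ is nonzero and is attained only once. Thus $p=n-1$ and $p=n$ each have one leading sector, and (9) applies.

In (b), include only $\mu_k$ in the bond distribution. For $p=n$ the leading sector is $(k,n-k)$. For $p=n-1$ the leading sectors are $(k,n-k-1)$ and $(k-1,n-k)$. The further strain $\nu$ shifts both values of $\Gamma$ by $\nu(2k-n)$, so their difference stays equal to $\bar\lambda$. Subtract the two lines of (9). Positivity of $v$ is proved in the next section. ∎

A zigzag tube thus has the logarithmic dip at the strains where its Fermi level localization length is locally shortest. An armchair tube is held at such a point by its mirror symmetry.

## 5. Disorder strength dependence

The amplitude of the dip has an explicit lower bound at every diameter and disorder strength.

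**Lemma 4.** *The amplitudes in Theorems 1 and 3 satisfy*
$$v_j\ge\frac{t_s^2}{n(t^2+2t_s^2)}\quad\text{(armchair)},\qquad v\ge\frac{3t_s^2}{2n(t^2+2t_s^2)}\quad\text{(zigzag)}.$$

*Proof.* Regard the deformation $\mu$ as a parameter of the bond distribution. It shifts the mean of any sum $Y_i+Y_{i'}$ by exactly $2\mu L$.

Consider one bond $t+t_s\chi$, with $\chi$ standard normal. The score for scaling it by $e^\alpha$ is $(t/t_s)\chi+\chi^2-1$. Its variance is $\mathcal I_0=t^2/t_s^2+2$.

The Fisher information of one cell with respect to $\mu$ is therefore
$$\mathcal I=4n\cdot\tfrac14\,\mathcal I_0=n\mathcal I_0\quad\text{(armchair)},$$
$$\mathcal I=\big(2n\cdot\tfrac19+n\cdot\tfrac49\big)\mathcal I_0=\tfrac23n\mathcal I_0\quad\text{(zigzag)}.$$
The Cramér–Rao inequality gives ${\rm Var}(Y_i+Y_{i'})\ge(2L)^2/(L\mathcal I)$. Hence each amplitude is at least $1/\mathcal I$. ∎

We finally estimate the constants of an armchair tube at weak disorder. This is a lowest order perturbative calculation, not a proof, and none of the theorems depends on it.

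The propagating zero modes on one sublattice are independent of $y$. They have the form $\psi_x=\mathbf a\cdot\mathbf u_x$, with $\mathbf u_x=(\cos\frac{2\pi x}3,\sin\frac{2\pi x}3)$. Averaging the Schrödinger equation around ring $x$ gives
$$\psi_{x+1}+\psi_x+\psi_{x-1}=-\sum_{k=0,\pm1}\varepsilon_{x,k}\,\psi_{x+k}.$$
The $\varepsilon_{x,k}$ are independent, with variance $d=t_s^2/(nt^2)$. Variation of constants multiplies $\mathbf a$ by
$$1-\tfrac2{\sqrt3}\,\mathbf u_x^\perp\sum_k\varepsilon_{x,k}\,\mathbf u_{x+k}^T .$$

Averaged over three rings, the four entries of the perturbation are uncorrelated and have variance $d$. The two exponents of such a product differ by $d$ per ring, and the logarithm of its determinant has variance $2d$ per ring. Together with the mirror symmetry, this gives, per cell,
$$\lambda_n\simeq v_n\simeq\frac{t_s^2}{nt^2}.$$
The bound of Lemma 4 is attained to this order. As $E\to0$, the relative size of the dip is then $\xi(E)/\xi(0)-1\simeq1/J$, independent of $n$ and $t_s$.

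At $t_s=0.15t$, the estimate gives $\xi(0)\simeq220$ cells for the $(5,5)$ tube and $440$ cells for the $(10,10)$ tube. The samples of [1] had 200 and 100 cells. Their moderate reduction factors are consistent with tubes that are no longer than one localization length.

## 6. Summary

For armchair nanotubes with Gaussian bond disorder of any strength, the conductance at the Fermi energy decays exponentially with length. It is suppressed more strongly there than at all sufficiently close energies. Every pair of Lyapunov exponents splits by $\pm v_j/\ln(t/|E|)$, with $v_j\ge t_s^2/[n(t^2+2t_s^2)]$. The distribution of the conductance throughout the crossover is given by Theorem 2. The same singularity appears in zigzag tubes at isolated strains.

These results concern almost every long sample and the distribution of $\ln g$. The arithmetic mean of $g$ is governed by rare samples and is not determined here. The error constants depend on $n$ and $t_s$. We have not treated the inner bands, and we have not decided whether one of the strains $\mu_k$ can vanish accidentally in a zigzag tube.
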